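# Large charge correlations in the critical lattice O(N) model: Large N analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies correlations of highly charged observables in the critical nearest-neighbor $O(2N)$ model on $\mathbb Z^3$. The charges $Q_i$ and the number of components grow together, with $q_i=Q_i/N$ fixed. Continuum saddle point calculations predict that such an observable has dimension $N\Delta(q)$, where $\Delta$ is explicit and grows like $q^{3/2}$. We prove this prediction for the lattice model at every $q$. We also prove that, to leading exponential order in $N$, the correlation of any number of these observables has a Möbius covariant scaling limit. The proofs use convex duality and do not require the saddle point, for which no formula is known when there are three or more insertions.

## I. Introduction

### A. Problem scope

Take a ferromagnet with a continuous symmetry at its critical point. The simplest observable of charge $Q$ is the $Q$th power of one complex spin component. Its two-point function is expected to decay like $|x|^{-2\Delta_Q}$, and its multipoint functions are expected to be conformally covariant [1]. For the Gaussian free field in three dimensions, $\Delta_Q=Q/2$. For an interacting model, the large charge expansion [2], [3] predicts growth like $Q^{3/2}$.

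These predictions start from a continuum theory that is taken to be conformal. We ask whether they follow from the lattice Hamiltonian:

i. Do the lattice correlations decay with the predicted exponent?

ii. Do they have a rotation invariant scaling limit?

iii. Is that limit covariant under all Möbius maps?

We answer all three questions affirmatively when $N\to\infty$ with $Q/N$ fixed. The limit in $N$ is taken before the infinite volume limit. Nothing is claimed for fixed $N$.

The spin length constraints produce one Lagrange multiplier per site. Without insertions, symmetry makes the multipliers equal. Insertions of charge proportional to $N$ deform them on every length scale, and they then solve a nonlinear, nonlocal system. We compare the optimal multipliers with an explicit choice, and show that the resulting duality gap stays bounded as the insertions separate.

### B. Related work

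The $Q^{3/2}$ law was derived from a superfluid effective theory in [2], [3]. Monte Carlo studies of the $O(2)$ model support it [4], [5].

The closest works are by Alvarez-Gaumé, Orlando and Reffert [6] and by Giombi and Hyman [7]. The function $\Delta$ is due to them. In [6] it is computed as a ground state energy on the sphere, using the state-operator correspondence. In [7] it comes from a regularized effective action on $\mathbb R^d$, with the shape of the saddle point fixed by conformal symmetry. Our dual functional is a lattice version of that action. The correlations in [7] have two highly charged insertions. Three such insertions were treated within the effective theory in [8]. Conformal Ward identities at large $N$ were recently examined by functional renormalization in [9]. None of these arguments controls the lattice model rigorously.

Rigorous work on the large $N$ limit goes back to Stanley's observation [10] that the free energy tends to that of the spherical model; see [11]. Kupiainen [12] justified the $1/N$ expansion above the critical temperature. Aru and Korzhenkova [13], using our order of limits, proved that finitely many spin components converge at criticality to Gaussian free fields. That limit describes bounded charges and has dimensions $Q/2$. To our knowledge, none of (i)–(iii) has been proved for charges of order $N$.

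We use the walk expansion of [15]. Our lower bound is a Green function form of the Donsker–Varadhan inequality with currents [16], [17]. Normalizing by the two-point function follows the planar Ising theory [14].

**Notation:** $Au(z)=\sum_{z'\sim z}(u(z)-u(z'))$, $g=A^{-1}$ on $\mathbb Z^3$, and $\Gamma(z)=1/(4\pi|z|)$. We write $\langle u,v\rangle=\sum_z u(z)v(z)$ and $\|u\|^2=\sum_{\text{edges}}|\nabla u|^2$. The $\ell^2$ norm is $\|\cdot\|_2$, and $\mathbf e=(1,0,0)$. Positive constants $c,C$ may change from line to line.

## II. Spin Model

Let $\beta=g(0)$, the critical inverse temperature at $N=\infty$ [13]. Each site of $(\mathbb Z/n\mathbb Z)^3$ carries a spin $\phi_z\in\mathbb C^N$ with $|\phi_z|^2=\beta$. With respect to the product of uniform measures, the Gibbs weight is
$$\exp\Big(-N\sum_{\text{edges}}|\phi_z-\phi_{z'}|^2\Big).$$
Let $O_Q(z)=(\phi^1_z)^Q$ for $Q>0$, and $O_{-Q}=\overline{O_Q}$.

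Fix nonzero reals $\mathbf q=(q_1,\dots,q_k)$ with sum zero. Take integers $Q_i$ with sum zero and $Q_i/N\to q_i$. For distinct sites $\mathbf x=(x_1,\dots,x_k)$, the quantity of interest is
$$w(\mathbf x;\mathbf q)=\lim_{n\to\infty}\lim_{N\to\infty}\frac1N\log\mathbb E\prod_iO_{Q_i}(x_i).\tag{1}$$

For $\mu\ge1/2$, put
$$R(\mu)=\sum_{l\ge0}\Big(1-\frac{l+1/2}{\sqrt{l(l+1)+\mu^2}}\Big).$$
The map $\mu\mapsto2\mu R(\mu)$ increases continuously from $0$ to $\infty$. Denote its inverse by $\mu(\cdot)$, and define
$$\Delta(q)=\int_0^{|q|}\mu(y)\,dy.\tag{2}$$
We abbreviate $\Delta_i=\Delta(q_i)$, $\mu_i=\mu(|q_i|)$ and $\kappa_i=\mu_i^2-1/4$.

## III. Solution via Duality Theory

### A. The dual problem

Let $\mathcal H$ be the completion of the finitely supported real functions under $\|\cdot\|$. For a potential $V$, let $K_V$ be the operator on $\mathcal H$ with quadratic form $\sum Vu^2$. Write $\|V\|_*$ for its Hilbert–Schmidt norm, so that
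$$\|V\|_*^2=\sum_{z,z'}V(z)V(z')g(z-z')^2.$$

Call $V$ *admissible* if it has finite support and $1+K_V>0$. Then $G_V=(A+V)^{-1}=(1+K_V)^{-1}g$ is the increasing limit of Dirichlet Green functions, and
$$G_V(x,y)=\sum_{\text{walks }\gamma:x\to y}\ \prod_{z\in\gamma}\frac1{6+V(z)},\tag{3}$$
where visits are counted with multiplicity. With $\psi(t)=t-\log(1+t)$, set
$$S(V)=\operatorname{tr}\psi(K_V)=\beta\sum_zV(z)-\log\det(1+K_V).$$

For a nonnegative matrix $(G^{ij})$, indexed by pairs with $q_i>0>q_j$, define
$$T(G)=\max_\pi\sum_{i,j}\pi_{ij}\log\frac{G^{ij}}{\pi_{ij}}.$$
The maximum is over $\pi\ge0$ with row sums $q_i$ and column sums $|q_j|$. The function $T$ is nondecreasing and continuous, with values in $[-\infty,\infty)$, and
$$T(a_iG^{ij}a_j)=T(G)+\sum_i|q_i|\log a_i.\tag{4}$$
For positive $G$, the maximizer is unique and has the form $\pi_{ij}=a_iG^{ij}a_j$. Hence $T$ is differentiable there, and $T(G)=-\sum_i|q_i|\log a_i$ for these $a_i$.

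Given measures $\nu_1,\dots,\nu_k$, called *sources*, let $G_V^{ij}=\langle\nu_i,G_V\nu_j\rangle$. The dual problem is
$$f=\inf_{V\text{ admissible}}F(V),\qquad F(V)=S(V)+T(G_V^{ij}).\tag{5}$$
By (3), each $G_V^{ij}$ is log-convex in $V$, so $F$ is convex.

**Proposition 1 (Duality).** *The limit (1) exists. With $\nu_i=\delta_{x_i}$, it equals $f+c_{\mathbf q}$, where $c_{\mathbf q}=\sum_i|q_i|(\log|q_i|-\frac12)$.*

*Proof:* See Appendix C. ∎

### B. Nearly optimal multipliers

We treat point sources and extended sources together. A *configuration of scale $D$* consists of:

- centers $x_i\in\mathbb Z^3$ with $8D\le|x_i-x_j|\le C_0D$ for $i\ne j$;
- radii $s_i\in[s_0,D]$;
- probability measures $\nu_i\le C_0s_i^{-3}$, supported in the balls $B(x_i,s_i)$.

Here $s_0$ is a large constant depending on the charges, and $C_0\ge s_0^3$. Point masses are thus allowed, with $s_i=s_0$. Constants in estimates for configurations depend only on the charges and on $C_0$.

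Let $\zeta_i$ be a smooth cutoff at scale $D$, equal to $1$ on $B(x_i,2D)$ and to $0$ outside $B(x_i,3D)$. Define
$$h_i(z)=(s_i^2+|z-x_i|^2)^{(\mu_i-1/2)/2},\qquad U=-\sum_i\zeta_i\frac{Ah_i}{h_i},$$
$$\Phi=-\sum_i\Big(\Delta_i\log\frac D{s_i}+\frac{|q_i|}2\log s_i\Big).$$

**Proposition 2 (Bounded duality gap).** *For every configuration, $\Phi-C\le f\le F(U)\le\Phi+C$. Every admissible $V$ with $F(V)\le f+1$ satisfies*
$$\|V-U\|_*\le C,\qquad c\le1+K_V\le C.\tag{6}$$

*Proof:* See Appendix D. ∎

The bound (6) does not grow with the number of scales between $s_i$ and $D$. On some long range of scales, $V$ must therefore be close to $U$. This decouples a source from its surroundings.

**Proposition 3 (Exchange of sources).** *Let $(\nu,Y)$ and $(\nu',Y')$ be configurations of scale $D$. Suppose that $\nu,\nu'$ have the same center and charge, with radii $s,s'$, and that $Y,Y'$ denote the remaining sources. Then, uniformly as $\max(s,s')/D\to0$,*
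$$f(\nu,Y)-f(\nu',Y)=f(\nu,Y')-f(\nu',Y')+o(1).$$

*Proof:* See Appendix E. ∎

### C. The continuum problem

For a potential on $\mathbb R^3$, define $K_V$ in the same way on $\dot H^1(\mathbb R^3)$. Its squared Hilbert–Schmidt norm is a constant times $\int|\hat V(p)|^2|p|^{-1}dp$. Let $\mathcal K$ be the closure of $\{K_V:V\in C_c^\infty\}$ in this norm, and put
$$\mathfrak f[\nu_1,\dots,\nu_k]=\inf_{K\in\mathcal K,\ 1+K>0}\Big\{\operatorname{tr}\psi(K)+T\big(\langle\Gamma*\nu_i,(1+K)^{-1}\Gamma*\nu_j\rangle_{\dot H^1}\big)\Big\}.$$
Write $\mathfrak f(\mathbf x,\boldsymbol\varepsilon)$ when $\nu_i$ is the uniform probability measure on $B(x_i,\varepsilon_i)$. Write $f_L(\mathbf x,\boldsymbol\varepsilon)$ for (5) with uniform sources on the lattice balls $B(\lfloor Lx_i\rfloor,\varepsilon_iL)$. The value $\varepsilon_i=0$ gives a point source.

**Proposition 4 (Extended sources).** *For distinct $x_i\in\mathbb R^3$ and sufficiently small fixed $\varepsilon_i>0$, as $L\to\infty$,*
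$$f_L(\mathbf x,\boldsymbol\varepsilon)+\tfrac12\sum_i|q_i|\log L\longrightarrow\mathfrak f(\mathbf x,\boldsymbol\varepsilon)\in\mathbb R.$$

*Proof:* See Appendix F. ∎

## IV. Large Distance Results

### A. Scaling dimensions

**Theorem 1 (Large charge exponent).** *For every $q\ne0$, uniformly in $x\in\mathbb Z^3\setminus\{0\}$,*
$$w(0,x;q,-q)=-2\Delta(q)\log|x|+O(1).$$
*More generally, for fixed distinct $x_i\in\mathbb R^3$ and $L\to\infty$,*
$$w(\lfloor L\mathbf x\rfloor;\mathbf q)=-\sum_i\Delta_i\log L+O(1).$$

*Proof:* Apply Propositions 1 and 2 with $s_i=s_0$, and with $D$ proportional to $|x|$ or to $L$. ∎

**Corollary 1.** *The function $\Delta$ is strictly convex on $(0,\infty)$, and*
$$\Delta(q)=\frac q2+\frac{2q^2}{\pi^2}+O(q^3)\quad(q\downarrow0),$$
$$\Delta(q)=\frac{\sqrt2}3q^{3/2}+\frac{\sqrt2}6q^{1/2}+O(1)\quad(q\to\infty).$$

*Proof:* The derivative $\Delta'=\mu$ is strictly increasing. Termwise expansion gives $R=\frac{\pi^2}4(\mu-\frac12)+O((\mu-\frac12)^2)$. The Euler–Maclaurin formula gives $R=\mu-\frac1{6\mu}+O(\mu^{-3})$. Invert $q=2\mu R$ and integrate. ∎

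The exponent thus interpolates between the Gaussian value and the $Q^{3/2}$ law. The expansions agree with [7, Eqs. (2.55), (2.63)], taken with $2N$ real components and $\hat j=q/2$.

### B. Conformal covariance

**Theorem 2 (Möbius covariant scaling limit).** *For all distinct $x_1,\dots,x_k\in\mathbb R^3$, the limit*
$$\mathcal W(\mathbf x)=\lim_{L\to\infty}\Big[w(\lfloor L\mathbf x\rfloor;\mathbf q)-\frac12\sum_iw(0,\lfloor L\mathbf e\rfloor;q_i,-q_i)\Big]$$
*exists and is finite. If $\tau$ is a Möbius map that is finite at every $x_i$, with local scale factor $|\tau'|$, then*
$$\mathcal W(\tau\mathbf x)=\mathcal W(\mathbf x)-\sum_i\Delta_i\log|\tau'(x_i)|.$$

*Proof:* See Appendix G. ∎

Since the Möbius group acts transitively on triples, the first two cases are explicit.

**Corollary 2.** *For $k=2$, $\mathcal W=-2\Delta_1\log|x_1-x_2|$. For $k=3$, there is a finite constant $C(\mathbf q)$ such that*
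$$\mathcal W=C(\mathbf q)-\sum_{i<j}(\Delta_i+\Delta_j-\Delta_l)\log|x_i-x_j|,\qquad\{i,j,l\}=\{1,2,3\}.$$

## V. Conclusions

At $N=\infty$, the large charge spectrum of [6], [7] and its conformal covariance both follow from the nearest-neighbor model. The key estimate is a duality gap that is bounded uniformly in the number of scales.

The results concern the leading exponential order in $N$, with all insertions in one complex component. We have not shown that the $O(1)$ term in Theorem 1 converges, nor computed $C(\mathbf q)$. The $Q^{3/2}$ law at fixed $N$ is beyond the present argument.

## Appendix A: Useful Theorems

We use the following standard facts; see [18] for the potential theory.

**(F1)** $g(z)=\Gamma(z)+O(|z|^{-3})$.

**(F2)** Hardy's inequality holds: $\sum_zu(z)^2(1+|z-x|)^{-2}\le C\|u\|^2$. Hence multiplication $M_\chi$ by $\chi$ is uniformly bounded on $\mathcal H$ when $|\chi|\le1$ and $|\nabla\chi|\le C/(1+|z-x|)$. All cutoffs below are of this kind.

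**(F3)** If $u$ is defined on a ball of radius $2r$, then $|\nabla u|\le C(r^{-1}\sup|u|+r\sup|Au|)$ on the concentric ball of radius $r$. Nonnegative solutions of $(A+V)u=0$ with $0\le V\le Cr^{-2}$ satisfy Harnack's inequality on the smaller ball. Nonnegative subharmonic functions are bounded there by $C$ times their average on the larger ball.

**Lemma 1.** *Let $W$ and $u$ have finite support.*

*(a) We have $\int_{[-\pi,\pi]^3}|\hat W(p)|^2|p|^{-1}dp\le C\|W\|_*^2$. Consequently,*
$$|\langle W,u\rangle|\le C\|W\|_*\|u\|_2^{1/2}\|u\|^{1/2}.$$

*(b) If cutoffs $\chi_l$ about a common center have disjoint supports, then $\sum_l\|\chi_lW\|_*^2\le C\|W\|_*^2$.*

*Proof:* Let $\omega(p)^2\asymp|p|^2$ be the symbol of $A$. Under the unitary map $u\mapsto\omega\hat u$, the operator $K_W$ has kernel $\hat W(p-p')/(\omega(p)\omega(p'))$. Since $\omega^{-2}*\omega^{-2}\ge c/|p|$, the first bound follows. Two applications of Cauchy–Schwarz give the second.

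For (b), note that $K_{\chi W}=M_\chi^*K_W$. Apply (F2) to $\chi=\sum\pm\chi_l$, and average the squared norm over independent signs. ∎

## Appendix B: Useful Asymptotic Expressions

Fix a configuration, and put
$$\ell(z)=\min_i(s_i+|z-x_i|),\qquad\rho^*=\ell^{-1}\min(1,D/\ell).$$
With $a=\mu_i-\frac12$ and $r=|z-x_i|$, Taylor expansion gives
$$-\frac{Ah_i}{h_i}=\frac{\kappa_ir^2+3as_i^2}{(s_i^2+r^2)^2}+O((s_i+r)^{-4}).$$
For $s_0$ large, it follows that $0\le U\le C\ell^{-2}$ and $|\nabla U|\le C\ell^{-3}$. Also, $U\ge c\ell^{-2}$ within $2D$ of a center, and
$$U=\kappa_ir^{-2}\big(1+O(s_i^2/r^2)\big),\qquad s_i\le r\le2D.\tag{7}$$
By (F2), $0\le K_U\le C$.

**Lemma 2.** *Let $\rho_t(z)=\beta-G_{tU}(z,z)$ for $0\le t\le1$.*

*(a) We have $0\le\rho_t\le C\rho^*$, $\rho_1\ge c\rho^*$ and $|\nabla\rho_1|\le C\rho^*/\ell$.*

*(b) There is $\theta>0$ such that, for $s_i\le r=|z-x_i|\le D$,*
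$$\rho_t(z)=\frac{R(\sqrt{1/4+t\kappa_i})}{4\pi r}+O\Big(\frac\eta r\Big),\qquad\eta=\Big(\frac{s_i}r\Big)^\theta+\Big(\frac rD\Big)^\theta.$$

*Proof:* (a) Let $H=g-G_U=gUG_U$, so that $0\le H\le gUg$ entrywise. Since $K_U(1+K_U)^{-1}\ge cK_U$, we also have $H(z,z)\ge c\,(gUg)(z,z)$. Direct summation gives $(gUg)(z,z)\asymp\rho^*(z)$. As $\rho_t\le\rho_1$, the first two bounds follow.

On the ball $B=B(z,\ell(z)/2)$, Cauchy–Schwarz gives $H(\cdot,z)\le C\rho^*(z)$. Therefore, on $B$,
$$AH(\cdot,z)=U(z)g(\cdot-z)+O(\rho^*/\ell^2).$$
Let $P=U(z)\,g*(1_B\,g(\cdot-z))$. This function is $O(\rho^*)$ and has cubic symmetry about $z$. Its increments at $z$ thus have size $AP(z)/6=U(z)\beta/6=O(\rho^*/\ell)$. Applying (F3) to $H(\cdot,z)-P$ shows that $H(z',z)-H(z,z)=O(\rho^*/\ell)$ for $z'\sim z$. Symmetry of $H$ gives the gradient bound.

(b) By (a), we may assume that $\eta$ is small. Take $x_i=0$ and $\theta\le1/2$. Let $Y(v)$ be $t\kappa_i|v|^{-2}$, smoothly cut off to the range $\eta r\lesssim|v|\lesssim r/\eta$. For nonnegative potentials, the resolvent identity gives
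$$|G_V(z,z)-G_{V'}(z,z)|\le\sum_v|V-V'|(v)\,g(v-z)^2.$$
By (7), replacing $tU$ by $Y$ therefore costs $O(\eta/r)$. Replacing $t\kappa_i|v|^{-2}$ by $Y$ in the continuum has the same cost.

Now rescale so that $|z|=1$ and the mesh is $1/r$. Let $H^c$ be $\Gamma(\cdot-z)$ minus the continuum Green function of $Y$ with pole $z$. It solves
$$H^c+\Gamma*(YH^c)=\Gamma*(Y\,\Gamma(\cdot-z)).$$
The $C^{1/2}$ norms of $Y$ and $H^c$, and the radius of the support of $Y$, are at most $\eta^{-C}$. By (F1) and Riemann summation, $H^c$ solves the corresponding lattice equation with uniform error $O(\eta^{-C}r^{-1/2})$.

The inverse $(1+gY)^{-1}=1-G_YY$ has norm at most $2$ on $\ell^\infty$, because $G_YY$ is sub-Markov. So the lattice and continuum solutions differ by $O(\eta^{-C}r^{-1/2})$. Since $\eta\ge r^{-\theta}$, this is $O(\eta)$ for small $\theta$.

It remains to evaluate the continuum quantity for the potential $\kappa|v|^{-2}$, with $\kappa=\mu^2-\frac14$. Put $a_l=l+\frac12$ and $E_l=(a_l^2+\kappa)^{1/2}$. On spherical harmonics of degree $l$, the Green kernel is
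$$(rr')^{-1/2}\,\frac{e^{-E_l|\log(r/r')|}}{2E_l}.$$
Hence
$$\int\Gamma(z-v)\frac\kappa{|v|^2}G(v,z)\,dv=\frac1{4\pi r}\sum_l\frac\kappa{E_l(E_l+a_l)}=\frac{R(\mu)}{4\pi r}.\qquad∎$$

Since $\frac d{dt}S(tU)=\langle U,\rho_t\rangle$, Lemma 2 and (7) yield
$$S(U)=\sum_i(|q_i|\mu_i-\Delta_i)\log\frac D{s_i}+O(1).\tag{8}$$
Here the errors $\eta$ are summable over dyadic scales, and $\int_{1/2}^{\mu_i}2\mu R(\mu)\,d\mu=|q_i|\mu_i-\Delta_i$.

**Lemma 3.** *Let $u_i=G_U\nu_i$ and $b_i=s_i^{-1/2}(s_i/D)^{\mu_i}$. For $j\ne i$ and $s_i\le r=|z-x_i|\le D$,*
$$u_i(z)\le Cb_i(D/r)^{\mu_i}r^{-1/2},\qquad u_j(z)\le Cb_j(r/D)^{\mu_i}r^{-1/2},\qquad G_U^{ij}\le Cb_ib_j.$$

*Proof:* The function $h_i$ solves $(A+U)h_i=0$ in $B(x_i,2D)$, so it is a barrier for the maximum principle there.

If $r\ge4s_i$, compare $G_U(\cdot,z)\le C/r$ with $h_i$ on $B(x_i,r/2)$, and integrate against $\nu_i$. This gives the first bound, in fact for all $|z-x_i|\ge r$. If $r<4s_i$, use $u_i\le g\nu_i\le C/s_i$.

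In particular, $u_j\le Cb_jD^{-1/2}$ on $B(x_i,2D)$. Comparing $u_j$ with $h_i$ there gives the other two bounds. ∎

## Appendix C: Proof of Proposition 1

*The limit in $N$.* On the torus, choose $m>0$ so that $g_n=(A+m^2)^{-1}$ has diagonal $\beta$. Define $S_n$ and $F_n$ using $A+m^2$ in place of $A$.

Consider the Gaussian probability measure with weight $e^{-N\langle\bar\phi,(A+m^2)\phi\rangle}$, multiplied by $\prod_iO_{Q_i}(x_i)$. Let $p_N(t)$ be the density of its image under $t_z=|\phi_z|^2$. Let $p_N^0$ be the same density without insertions. The expectation in (1) equals $p_N(\beta\mathbf1)/p_N^0(\beta\mathbf1)$.

Expand the nearest-neighbor terms of the exponential. Every monomial in $\phi,\bar\phi$ has a nonnegative spherical integral. Thus
$$p_N(t)\,e^{N(6+m^2)\sum t_z}\text{ is nonnegative and nondecreasing in each }t_z.\tag{9}$$

By Wick's formula, the insertions have Gaussian mean
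$$\prod_i|Q_i|!\ \sum_{(n_{ij})}\prod_{i,j}\frac{(G_V^{ij}/N)^{n_{ij}}}{n_{ij}!}$$
under covariance $G_V/N$. The sum is over nonnegative integer matrices with margins $|Q_i|$. Stirling's formula gives, for $b>0$ and admissible $V$,
$$\frac1N\log\int e^{-N\langle V,t-b\mathbf1\rangle}p_N(t)\,dt\longrightarrow F_n(V)+(b-\beta)\sum_zV(z)+c_{\mathbf q}.\tag{10}$$

Keeping one walk in (3) for each pair shows that
$$T(G_V^{ij})\ge-C-C\log(1+\max|V|).\tag{11}$$
The right side of (10) therefore diverges at infinity and at the boundary of the admissible set. It attains its minimum, say $f_n(b)+c_{\mathbf q}$, at an interior point $V_b$. The function $f_n$ is concave, hence continuous.

The gradient of (10) vanishes at $V_b$. By Chernoff's bound, the probability density proportional to $e^{-N\langle V_b,t\rangle}p_N(t)$ concentrates at $b\mathbf1$. So the integral of $p_N$ over a shrinking cube about $b\mathbf1$ has exponential rate $f_n(b)+c_{\mathbf q}$.

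Take $b=\beta\pm\varepsilon$, use (9), and let $\varepsilon\to0$. We obtain $N^{-1}\log p_N(\beta\mathbf1)\to f_n(\beta)+c_{\mathbf q}$. For $p_N^0$, the same argument gives the rate $\min S_n=0$.

*The limit in $n$.* A fixed positive mass gives a limiting diagonal smaller than $\beta$, so $m\to0$. The difference $g_n(0)-g_n(z)$ is a Riemann sum with bounded integrand. Hence $g_n\to g$ pointwise.

For fixed admissible $V$, the value $F_n(V)$ depends continuously on finitely many values of $g_n$. Thus $\limsup f_n(\beta)\le f$.

Conversely, let $V_n$ be minimizers. Since $\max|V|\le C\|K_V\|_{\rm op}$, (11) implies $S_n(V_n)\le C$. This bounds $\|V_n\|_*$ and gives $1+K_{V_n}\ge c$. Pass to a subsequence that realizes $\liminf f_n(\beta)$ and along which $V_n\to V$ pointwise.

Restricting to functions supported in a finite set decreases both $\operatorname{tr}\psi$ and the Green function. Let $n\to\infty$, and then let the set increase to $\mathbb Z^3$. We find that $\|V\|_*<\infty$, $1+K_V\ge c$ and $F(V)\le\liminf f_n(\beta)$.

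Finally, take cutoffs $\chi\uparrow1$. We have $M_\chi^*\to1$ strongly, because $M_\chi^*g(\cdot-z)=\chi(z)g(\cdot-z)$. So $K_{\chi V}\to K_V$ in Hilbert–Schmidt norm, and $f\le\lim F(\chi V)=F(V)$. ∎

## Appendix D: Proof of Proposition 2

The bound $F(U)\le\Phi+C$ follows from (4), (8) and Lemma 3. For the lower bound, we test against a density and a current. A *flow* is an antisymmetric function on oriented edges, with divergence $\sum_{z'\sim z}J_{zz'}$.

**Lemma 4.** *Let $\rho>0$ be $O(|z|^{-2})$ at infinity. Let $J$ be a finitely supported flow with divergence $\sum_iq_i\nu_i$. Then, for admissible $V$,*
$$T(G_V^{ij})\ge\frac12\sum_i|q_i|\langle\nu_i,\log\rho\rangle-\langle V,\rho\rangle-\mathcal E-C,$$
*where*
$$\mathcal E=\sum_{\text{edges}}\Big[(\nabla\sqrt\rho)^2+\frac{J_{zz'}^2}{4\sqrt{\rho_z\rho_{z'}}}\Big].$$

*Proof:* Write the maximizer in $T$ as $a_iG_V^{ij}a_j$. Put
$$u=\sum_{q_i>0}a_iG_V\nu_i,\qquad v=\sum_{q_j<0}a_jG_V\nu_j,\qquad\vartheta=\tfrac12\log(u/v).$$
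Consider
$$I=\frac12\Big\langle\rho,\frac{(A+V)u}u+\frac{(A+V)v}v\Big\rangle=\frac12\sum_{q_i>0}a_i\Big\langle\nu_i,\frac\rho u\Big\rangle+\frac12\sum_{q_j<0}a_j\Big\langle\nu_j,\frac\rho v\Big\rangle.$$
Group the first expression by edges. There is no boundary term at infinity, since (F3) gives $\nabla\log u,\nabla\log v=O(1/|z|)$. The arithmetic-geometric mean inequality yields
$$I\le\langle V,\rho\rangle+\sum_{\text{edges}}\big(\rho_z+\rho_{z'}-2\sqrt{\rho_z\rho_{z'}}\cosh\nabla\vartheta\big).$$
Use $2\cosh y\ge2+y^2$, complete the square against $J$, and sum by parts. This gives
$$I+\sum_iq_i\langle\nu_i,\vartheta\rangle\le\langle V,\rho\rangle+\mathcal E.$$

For $q_i>0$, we have $y\ge q_i\log y-C$ and $a_i\langle\nu_i,v\rangle=q_i$. By Jensen's inequality, the $i$th term on the left is therefore at least
$$\frac{q_i}2\langle\nu_i,\log(a_i\rho/v)\rangle-C\ \ge\ q_i\log a_i+\frac{q_i}2\langle\nu_i,\log\rho\rangle-C.$$
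Negative charges are symmetric. Sum over $i$ and recall that $T=-\sum|q_i|\log a_i$. ∎

Let $W=V-U$ and $\tilde K=(1+K_U)^{-1/2}K_W(1+K_U)^{-1/2}$. Multiplicativity of the determinant gives
$$S(V)=S(U)+\langle W,\rho_1\rangle+\operatorname{tr}\psi(\tilde K).\tag{12}$$
Since $\psi(t)\ge c\min(t^2,|t|)$,
$$\|W\|_*\le C\big(1+\operatorname{tr}\psi(\tilde K)\big).\tag{13}$$

*Choice of density.* With $r=|z-x_i|$, put
$$\bar\rho_i=\frac{R(\mu_i)}{4\pi r}=\frac{|q_i|}{8\pi\mu_ir}.$$
For a large constant $\Lambda$, let $\xi_i$ be a cutoff equal to $1$ on $2\Lambda s_i\le r\le D/(2\Lambda)$ and supported in $\Lambda s_i\le r\le D/\Lambda$. Take $\xi_i=0$ if the first range is empty. Set
$$\rho=\rho_1+\sum_i\xi_i(\bar\rho_i-\rho_1).$$
Then $\rho\asymp\rho^*$ and $|\nabla\rho|\le C\rho^*/\ell$.

Split $\rho-\rho_1$ by a smooth dyadic partition. By Lemma 2, the piece at radius $r$ has size $O(\eta/r)$ and gradient $O(r^{-2})$. Lemma 1(a) bounds its pairing with $W$ by $C\sqrt\eta\,\|W\|_*$. Summing gives
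$$|\langle W,\rho-\rho_1\rangle|\le C\Lambda^{-\theta/2}\|W\|_*\le\tfrac12\big(1+\operatorname{tr}\psi(\tilde K)\big),\tag{14}$$
where we fix $\Lambda$ large enough for the last step.

*Choice of current.* Start from the flow $J_{zz'}=\Psi(z)-\Psi(z')$, with $\Psi=\sum_iq_i\zeta_i\,g\nu_i$. Its divergence differs from $\sum q_i\nu_i$ by a function of size $O(D^{-3})$. This function has total sum zero and is supported in a box of side $CD$. Averaging it successively along the three axes removes it, using a flow of size $O(D^{-2})$ in that box.

The corrected flow satisfies $|J|\le C\ell^{-2}$. For $2s_i\le r\le D$, (F1) gives
$$J=-q_i\nabla\Gamma(\cdot-x_i)+O(s_ir^{-3}+D^{-2}).$$

*Evaluation.* The summand of $\langle U,\rho\rangle+\mathcal E$ is $O(\rho^*\ell^{-2})$ everywhere. The complement of the sets $\{\xi_i=1\}$ therefore contributes $O(1)$. On $\{\xi_i=1\}$, the contribution per site is
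$$\frac{(\kappa_i+\frac14)\bar\rho_i}{r^2}+\frac{q_i^2}{64\pi^2r^4\bar\rho_i}=\frac{|q_i|\mu_i}{4\pi r^3},$$
with relative error $O(s_i/r+r^2/D^2)$. Thus
$$\langle U,\rho\rangle+\mathcal E=\sum_i|q_i|\mu_i\log(D/s_i)+O(1).$$
Also $\langle\nu_i,\log\rho\rangle=-\log s_i+O(1)$.

Combining Lemma 4 with (8), (12) and (14), we obtain
$$F(V)\ge\Phi-C+\tfrac12\operatorname{tr}\psi(\tilde K).$$
This proves the lower bound. If $F(V)\le f+1$, then $\operatorname{tr}\psi(\tilde K)\le C$. Now (6) follows from (13) and from $\psi(t)\to\infty$ as $t\downarrow-1$. ∎

## Appendix E: Proof of Proposition 3

Give the exchanged source the index $1$ and the center $0$. Write $\mu=\mu_1$, $U_0=\kappa_1|z|^{-2}$ and
$$\Omega=\{r/M\le|z|\le Mr\}.$$
We first show that potentials equal to $U_0$ on $\Omega$ can exchange their inner parts.

**Lemma 5.** *Let $V^{11},V^{22}$ be admissible and equal to $U_0$ on $\Omega$, with $c\le1+K_{V^{aa}}\le C$. In system $a\in\{1,2\}$, let source $1$ lie in $\{|z|<r/M\}$ and let all other sources lie in $\{|z|>Mr\}$. Form $V^{ab}$ and its value $F^{ab}$ from the inner potential and source of system $a$, and the outer potential and sources of system $b$. As $M\to\infty$ and $r/M\to\infty$, all four potentials are admissible, and*
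$$F^{12}+F^{21}=F^{11}+F^{22}+o(1).$$

*Proof:* We show that $F^{ab}$ is, up to $o(1)$, a function of $a$ plus a function of $b$.

*Determinants.* Let $B=U_01_\Omega$, and give $\mathcal H$ the equivalent inner product $\langle u,(A+B)v\rangle$. Let $P^a$ and $Z^b$ be the operators of the inner and outer parts of $V^{ab}-B$. They are uniformly bounded. Indeed, the inner part is $\chi V^{aa}-\chi B$ for a cutoff $\chi$ at radius $r$, so (F2) applies. The outer part of $V^{bb}$ is then bounded by subtraction.

Let $\Pi_{\rm in}$ and $\Pi_{\rm out}$ project orthogonally onto the closed spans of $G_B(\cdot,z)$, for $z$ in the inner and outer regions respectively. These spans contain the ranges of $P^a$ and $Z^b$. Each projection acts by $(A+B)$-harmonic extension from its region.

Put $\Theta=\Pi_{\rm in}\Pi_{\rm out}$. Then $\|\Theta\|_{\rm HS}^2=\operatorname{tr}\Theta$ is a sum over inner sites $z$. Its $z$th term is the probability that the walk from $z$, killed at rate $B$, reaches the outer region and then re-enters the inner region at $z$. Remove the killing, and apply Harnack's inequality to the starting point of the return trip. The sum is at most $C$ times the probability of hitting radius $r/M$ from radius $Mr$. So $\|\Theta\|_{\rm HS}^2\le CM^{-2}$.

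Testing $1+P^a+Z^a\ge c$ on each span gives $1+P^a\ge c/2$ and $1+Z^a\ge c/2$. Since $\|\Pi_{\rm in}+\Pi_{\rm out}\|_{\rm op}\le1+\|\Theta\|_{\rm op}$, it follows that $1+P^a+Z^b\ge c/4$.

With $\hat P=P(1+P)^{-1}$, and $\hat Z$ defined likewise,
$$\det(1+P+Z)=\det(1+P)\det(1+Z)\det(1-\hat P\Theta\hat Z\Theta^*).$$
The last factor tends to $1$. The linear term of $S$ separates exactly, so $S(V^{ab})$ has the required form.

*Green functions.* Fix $V=V^{ab}$. Let $u=G_V\nu_1$, and let $v=v_j=G_V\nu_j$ for some $j\ne1$. Write $[u]_\varrho$ for $\varrho^{1/2}$ times the average of $u$ on the shell $\varrho\le|z|\le2\varrho$. We use dyadic multiples $\varrho$ of $r$ in $[2r/M,Mr/4]$. By Harnack's inequality, $u$ and $v$ are comparable to their averages on these shells.

Let $\chi$ pass from $0$ inside such a shell to $1$ outside it. Then
$$c\|\chi u\|^2\le\langle\chi u,(A+V)\chi u\rangle=\sum_{\text{edges}}(\nabla\chi)^2u_zu_{z'}\le C[u]_\varrho^2.\tag{15}$$
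Likewise, $\|(1-\chi)v\|\le C[v]_\varrho$. Hardy's inequality turns (15) into $\sum_{\varrho'>\varrho}[u]_{\varrho'}^2\le C[u]_\varrho^2$, and gives the inward analogue for $v$. Iterating,
$$[u]_{\varrho'}\le C(\varrho/\varrho')^c[u]_\varrho,\qquad[v]_\varrho\le C(\varrho/\varrho')^c[v]_{\varrho'}\qquad(\varrho\le\varrho').\tag{16}$$

Now change the inner potential, and denote the new objects by tildes. We have $v-\tilde v=G_V(\tilde V-V)\tilde v$. The inner form of (15) on the smallest shell, followed by (16), gives $\|v-\tilde v\|=o([\tilde v]_r)$. By Hardy's inequality, $[v]_r$ is therefore independent of $a$ up to a factor $1+o(1)$. In the same way, $[u]_r$ is independent of $b$ up to such a factor.

Rescale $u$ and $v$ by $r$, and normalize their shell averages to one. Apply (F3) to the functions and to their differences. Subsequences then converge locally in $C^1$ to positive solutions of $\nabla^2y=\kappa_1|z|^{-2}y$ on $\mathbb R^3\setminus\{0\}$.

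Such solutions are radial. Indeed, each spherical harmonic coefficient is dominated by the radial one, whereas a nonzero coefficient of degree $l\ge1$ grows faster at $0$ or at $\infty$. By (16), the limit of $u$ is a multiple of $|z|^{-1/2-\mu}$, and that of $v$ is a multiple of $|z|^{-1/2+\mu}$.

For a smooth inner cutoff $\chi$ at radius $r$, Green's identity now gives
$$\langle\nu_1,G_V\nu_j\rangle=\sum_{\text{edges}}(\chi_z-\chi_{z'})(u_zv_{z'}-u_{z'}v_z)=(c_\mu+o(1))\,[u]_r[v_j]_r,\tag{17}$$
where $c_\mu>0$ comes from the Wronskian of the two radial solutions.

It remains to treat $i,j\ne1$. Changing the inner potential changes $G_V^{ij}$ by
$$|\langle v_i,(\tilde V-V)\tilde v_j\rangle|=o([v_i]_r[v_j]_r).$$
We claim that $G_V^{ij}\ge c[v_i]_r[v_j]_r$, so that this is a small relative change.

Let $\sigma$ be the uniform probability measure on the shell at $r$. Then $\|G_V\sigma\|\le Cr^{-1/2}$, and $G_V\sigma-g\sigma$ is subharmonic in $\Omega$. By (F2) and (F3), $G_V\sigma\le C/r$ on the shell. Hence $v_j\ge c\,r^{1/2}[v_j]_r\,G_V\sigma$ on the shell. The maximum principle for the positive operator $A+V$ extends this inequality to all of $\mathbb Z^3$. Integrating against $\nu_i$ proves the claim.

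Thus, up to factors $1+o(1)$, the matrix $(G_V^{ij})$ depends on $a$ only through a common factor in the entries involving source $1$. By (17), this factor can be taken independent of $b$. By (4) and monotonicity, $T$ has the required form. ∎

*Preparing the annulus.* Fix a small $t>0$ and a large $M$. Take $V$ with $F(V)\le f(\nu,Y)+t$, and let $U$ be its reference potential. Define $V',U'$ similarly for $(\nu',Y')$. Let $\chi$ equal $1$ on $\Omega$ and be supported in $r/(2M)\le|z|\le2Mr$.

As $\max(s,s')/D\to0$, arbitrarily many such annuli fit disjointly in $B(0,D/8)$. Their inner radii can also be made arbitrarily large compared with $s$ and $s'$. Given $\delta>0$, Lemma 1(b), (6) and (7) therefore provide one annulus for which
$$\|\chi(V-U)\|_*\le\delta,\qquad\|\chi(U-U_0)\|_*\le\delta,$$
and for which the same bounds hold with primes.

We claim that there is $\delta_M>0$ such that
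$$F(U+W)\le\Phi+C\quad\text{if }\operatorname{supp}W\subset\operatorname{supp}\chi\text{ and }\|W\|_*\le\delta_M,\tag{18}$$
with $C$ independent of $M$.

For the determinant, (12) and Lemmas 1(a) and 2(a) give $S(U+W)\le S(U)+C_M\|W\|_*$. For the Green function, the resolvent identity reads
$$G_{U+W}^{ij}=G_U^{ij}-\langle u_i,Wu_j\rangle+\langle Wu_i,G_{U+W}Wu_j\rangle.$$
Let $\tilde\chi$ be a slightly wider cutoff. The last two terms are at most $C\|W\|_*\|\tilde\chi u_i\|\,\|\tilde\chi u_j\|$ in absolute value. By Lemma 3 and (F3), this is at most $C_M\|W\|_*b_ib_j$. Choosing $\delta_M$ small proves (18).

Set $V_t=(1-t)V+tU$, $E=\chi(U_0-V_t)$ and $\bar V=V_t+E$. Then $\bar V=U_0$ on $\Omega$, and $\|E\|_*\le2\delta$. Moreover,
$$\bar V=(1-t)V+t(U+E/t).$$
Take $2\delta\le t\delta_M$. Convexity, (18) and Proposition 2 give
$$F(\bar V)\le f(\nu,Y)+Ct,\qquad c\le1+K_{\bar V}\le C.$$

Construct $\bar V'$ in the same way, and apply Lemma 5. Letting $\max(s,s')/D\to0$, then $M\to\infty$, then $t\to0$, we obtain
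$$f(\nu',Y)+f(\nu,Y')\le f(\nu,Y)+f(\nu',Y')+o(1).$$
Interchanging $\nu$ and $\nu'$ gives the reverse inequality. ∎

## Appendix F: Proof of Proposition 4

Identify $\dot H^1$ with $L^2(dp/(2\pi)^3)$ by $u\mapsto|p|\hat u$. After rescaling momenta, the map used in Lemma 1 identifies $\mathcal H$ with the subspace supported in $[-\pi L,\pi L]^3$. On this subspace, $K_V$ has kernel
$$\frac{\hat V_L(p-p')}{\omega_L(p)\omega_L(p')},\qquad\hat V_L(p)=L^{-1}\hat V(p/L),\quad\omega_L(p)=L\omega(p/L).$$
Extend it by zero.

The vector $L^{1/2}g\nu_i$ becomes $\hat\nu_i(p/L)/\omega_L(p)$. It converges in $L^2$ to the vector representing the continuum source. Indeed, it converges pointwise and is bounded by $C/|p|$. Its numerator is bounded in $L^2$ by Parseval's identity, which controls the tails. By (4), the factors $L^{1/2}$ account for the term $\frac12\sum|q_i|\log L$.

*Upper bound.* For $\mathcal V\in C_c^\infty$, take $V=L^{-2}\mathcal V(\cdot/L)$. The kernels converge pointwise. Their Hilbert–Schmidt norms converge by (F1) and Riemann summation. Hence the operators converge in Hilbert–Schmidt norm. Continuity of the functional and density of such $\mathcal V$ show that the limit superior is at most $\mathfrak f$.

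*Lower bound.* Take potentials whose values are within $o(1)$ of $f_L$. By (6), $1+K_V\ge c$ and $\|V\|_*\le C_{\boldsymbol\varepsilon}$. By Lemma 1(a), a subsequence of the $\hat V_L$, restricted to their boxes, converges weakly in $L^2(dp/|p|)$. Its limit defines an operator $K\in\mathcal K$.

For $y\in C_c^\infty(\mathbb R^3\setminus\{0\})$, the function $K_Vy$ equals $\omega_L^{-1}\big(\hat V_L*(y/\omega_L)\big)$ on the box. It converges pointwise to $Ky$ and is locally bounded by $C/|p|$. Its squared norm on $|p|>p_0$ is $O(1/p_0)$.

Thus $K_V\to K$ strongly, and the inverses $(1+K_V)^{-1}$ also converge strongly. The term $T$ converges. The term $\operatorname{tr}\psi$ is lower semicontinuous, by Jensen's inequality in an eigenbasis of $K$ and Fatou's lemma. So the limit inferior is at least $\mathfrak f$. Finiteness follows from Proposition 2. ∎

## Appendix G: Proof of Theorem 2

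*Existence.* Let $f_L^q(\varepsilon,\varepsilon')$ denote $f_L$ for the points $(0,\mathbf e)$ with charges $(q,-q)$. By lattice reflection, it is symmetric in $\varepsilon,\varepsilon'$.

Apply Proposition 3 with $D$ a small multiple of $L$. Shrinking source $i$ to a point changes $f_L$ by
$$f_L^{q_i}(0,0)-f_L^{q_i}(\varepsilon_i,0)+o(1).$$
Do this for each source in turn, and also for both sources of each reference pair. We obtain
$$f_L(\mathbf x,\mathbf0)-\frac12\sum_if_L^{q_i}(0,0)=f_L(\mathbf x,\boldsymbol\varepsilon)-\frac12\sum_if_L^{q_i}(\varepsilon_i,\varepsilon_i)+o(1).$$
The error tends to zero with $\max\varepsilon_i$, uniformly in $L\ge s_0/\min\varepsilon_i$.

By Proposition 1, the left side is the expression defining $\mathcal W$, because the constants $c_{\mathbf q}$ cancel. By Proposition 4, the main terms on the right converge as $L\to\infty$, because the multiples of $\log L$ cancel. So the left side is Cauchy, and
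$$\mathcal W(\mathbf x)=\lim_{\boldsymbol\varepsilon\to0}\Big[\mathfrak f(\mathbf x,\boldsymbol\varepsilon)-\sum_in_{q_i}(\varepsilon_i)\Big].\tag{19}$$
Here $n_q(\varepsilon)$ is half the continuum value of the reference pair with both radii equal to $\varepsilon$.

*Covariance of the continuum problem.* For a Möbius map $\tau$, the map $u\mapsto|\tau'|^{1/2}u\circ\tau$ is unitary on $\dot H^1$. It transforms potentials by $V\mapsto|\tau'|^2V\circ\tau$, which preserves $L^{3/2}$.

The Hardy–Littlewood–Sobolev inequality [19] gives $\|K_V\|_{\rm HS}\le C\|V\|_{L^{3/2}}$. So $\mathcal K$ is also the closure of the operators with $V\in L^{3/2}$, and it is preserved. Therefore
$$\mathfrak f[(\nu_i)_i]=\mathfrak f\big[(\tau_*(|\tau'|^{1/2}\nu_i))_i\big].\tag{20}$$

*The normalization.* Let $d(\lambda)=\mathcal W(0,\lambda\mathbf e)$ for charges $(q,-q)$. Its definition gives $d(\lambda^j)=j\,d(\lambda)$ for integers $j\ge1$. Theorem 1 gives $d(\lambda)=-2\Delta(q)\log\lambda+O(1)$, uniformly in $\lambda$. Hence $d(\lambda)=-2\Delta(q)\log\lambda$.

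Evaluate $d(\lambda)$ by (19) with radii $\lambda\varepsilon$, and use (20) for the dilation by $\lambda$. This yields
$$n_q(\lambda\varepsilon)-n_q(\varepsilon)\longrightarrow\big(\Delta(q)-|q|/2\big)\log\lambda\qquad(\varepsilon\to0).\tag{21}$$

*Conclusion.* Let $\lambda_i=|\tau'(x_i)|$, fix $\delta>0$, and put $\varepsilon_i'=(1+\delta)\lambda_i\varepsilon_i$. For small $\varepsilon_i$, the measure $\tau_*(|\tau'|^{1/2}\nu_i)$ is at most $(1+\delta)^4\lambda_i^{1/2}$ times the uniform probability measure on $B(\tau x_i,\varepsilon_i')$. By (20), (4) and monotonicity of $T$,
$$\mathfrak f(\mathbf x,\boldsymbol\varepsilon)\le\mathfrak f(\tau\mathbf x,\boldsymbol\varepsilon')+\frac12\sum_i|q_i|\log\lambda_i+O(\delta).$$
Insert this into (19), use (21), and let $\delta\to0$. We get
$$\mathcal W(\mathbf x)\le\mathcal W(\tau\mathbf x)+\sum_i\Delta_i\log\lambda_i.$$
The same inequality for $\tau^{-1}$ gives equality. ∎
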